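\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\defeq}{\triangleq}

\title{A short proof of zero-freeness for hypergraph colorings in the local lemma regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Liu and Yu: if $k\ge 50$ and $q\ge 700\Delta^{\frac{5}{k-10}}$, then the partition function of proper $q$-colorings of a $k$-uniform hypergraph of maximum degree $\Delta$, with an external field on one color, has no zeros in a strip around $[0,1]$. The proof is a single induction on the number of hyperedges, and its only tool is the triangle inequality. It needs just $k\ge2$ and $(q-1)^{k-1}\ge 50k^2\Delta^2$, and it enlarges the radius of the strip from $\frac{1}{16\Delta^2k^5}$ to $\frac{1}{6k^2\Delta}$.

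The induction applies to general constraint satisfaction problems. In particular, it gives a zero-free disk around $1$ for $k$-CNF formulas with the field on every variable, a case that Liu and Yu left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Lee and Yang~\cite{LY52}, a standard way to rule out a phase transition has been to show that the partition function has no complex zeros near the parameters of interest. Such zero-free regions also yield approximation algorithms~\cite{Bar16} and central limit theorems~\cite{MS19}.

For hypergraph colorings and other constraint satisfaction problems (CSPs), it is natural to look for these regions under conditions like that of the Lov\'asz local lemma~\cite{EL75}. Suppose that a random assignment violates each constraint with probability at most $p$, and that each constraint shares variables with at most $D$ others. Solutions exist when $\e p(D+1)\le1$, but approximately counting them can be hard once $pD^2\gtrsim1$~\cite{BGGGS19,GGW23}. After a long line of algorithms, including~\cite{Moi19,GLLZ19,WY24}, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} reached the matching condition $4\e p(D+1)^2\le 1$ by means of a \emph{$2$-tree expansion}. Achlioptas~\cite{Ach26} and Jain, Mizgerd and Pham~\cite{JMP26} extended their method to asymmetric conditions. These results concern probability measures.

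Less is known for complex external fields. Liu, Wang, Yin and Yu~\cite{LWYY25} handled hypergraph independent sets by analyzing Markov chains with complex transition weights. Liu and Yu~\cite{LY26} combined that method with a projection of the colors, and obtained a zero-free strip for hypergraph colorings. More recently, Shao and Shi~\cite{SS26} derived zero-freeness from coupling independence for Potts models and Holant problems on graphs.

In this paper, we show that the theorem of Liu and Yu follows from an induction about as long as the usual proof of the local lemma.

\subsection{Our results}

Let $H=(V,\mathcal E)$ be a $k$-uniform hypergraph. A coloring of $V$ is \emph{proper} if it leaves no hyperedge monochromatic. Placing an external field $\lambda\in\mathbb C$ on the color $1$ gives the polynomial
\[
Z^{\mathrm{co}}_H(\lambda)\defeq\sum_{\sigma\in[q]^V\text{ proper}}\lambda^{|\sigma^{-1}(1)|}.
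\]

\begin{theorem}[Zero-freeness for hypergraph $q$-coloring]\label{thm:coloring}
Let $k,q\ge2$ and $\Delta\ge1$ be integers with
\[
(q-1)^{k-1}\ge 50k^2\Delta^2,
\]
and let $H$ be a $k$-uniform hypergraph of maximum degree at most $\Delta$. Then $Z^{\mathrm{co}}_H(\lambda)\ne0$ whenever $|\lambda-\lambda_c|\le\frac{1}{6k^2\Delta}$ for some $\lambda_c\in[0,1]$.
\end{theorem}

The hypothesis reads $50pD^2\le1$, where $D=k\Delta$ and $p=(q-1)^{1-k}$ is the violation probability at $\lambda=0$. The main theorem of Liu and Yu is a special case.

\begin{corollary}[{\cite[Theorem 1.1]{LY26}}]\label{cor:LY}
Let $k\ge50$ and $q\ge700\Delta^{\frac5{k-10}}$, and let $H$ be a $k$-uniform hypergraph of maximum degree $\Delta$. Then $Z^{\mathrm{co}}_H(\lambda)\ne0$ whenever $|\lambda-\lambda_c|\le\frac1{16\Delta^2k^5}$ for some $\lambda_c\in[0,1]$.
\end{corollary}

For CNF formulas, Liu and Yu proved zero-freeness when the field acts only on a suitable set of marked variables, and they asked how to treat the original instance. The same induction answers this question.

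\begin{theorem}[Zero-freeness for $(k,\Delta)$-CNF]\label{thm:cnf}
Let $\Phi$ be a CNF formula in which every clause has $k$ distinct variables and every variable occurs in at most $\Delta$ clauses. If $2^k\ge25k^2\Delta^2$ and $|\lambda-1|\le\frac1{6k^2\Delta}$, then
\[
Z^{\mathrm{CNF}}_\Phi(\lambda)\defeq\sum_{\sigma\in\{0,1\}^V\text{ satisfying }\Phi}\lambda^{|\sigma^{-1}(1)|}\ne0 .
\]
\end{theorem}

\subsection{Technical overview}

\subsubsection{From zero-freeness to pinnings}
After normalization, the partition function is the measure of the set of solutions under a complex product measure. We add the constraints one at a time, and show that each changes this measure by a small relative amount. The change is a sum over the assignments that violate the new constraint. So we must bound how much the partition function can grow when a set $S$ of variables is pinned.

For a probability measure, one simply discards the constraints that meet $S$, since this can only increase the probability. For a complex measure that step is not valid.

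\subsubsection{Deleting constraints at distance two}
We keep the constraints that meet $S$ and cut them off from the rest of the formula. Let $S^+$ consist of $S$ and the variables of these constraints. A constraint $c$ that meets $S^+$ but not $S$ has no pinned variable, so its violating assignments still have total weight at most $p$. Deleting $c$ produces an error term made of pinned partition functions with fewer constraints, and the induction hypothesis applies to those.

The hypothesis allows a factor $1+1/L$ for each remaining constraint that meets $S^+$, where $L=k^2\Delta^2$. Deleting $c$ saves one such factor. Pinning the variables of $c$ adds at most $L$ of them, whose product is at most $\e$. The saving therefore pays for the error when $p\lesssim1/L$. Once no such $c$ is left, the partition function factorizes, and we apply the triangle inequality on $S^+$ alone.

\subsubsection{Relation to earlier arguments}
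The proof in~\cite{LY26} also adds constraints one at a time. It bounds their effect through a projection-lifting scheme, a complex Glauber dynamics and a percolation analysis in space-time, none of which is needed here.

The idea of expanding only the constraints at distance exactly two comes from the $2$-tree expansion of~\cite{LWYZZ26}, which is the work closest to ours in method; $2$-trees go back to Alon~\cite{Alo91}. Unrolling our recursion would give an expansion of that kind. A proof based on the expansion would need a procedure that selects a canonical $2$-tree, a description of the fibers of that procedure, and a count of $2$-trees. Our contribution is an induction hypothesis on arbitrary pinnings that replaces these three steps and tolerates complex weights.

That hypothesis is a complex analogue of the bound of Haeupler, Saha and Srinivasan~\cite[Theorem 2.1]{HSS11}, with the product taken up to distance two, as in the condition of~\cite{JMP26}. Induction on ratios of partition functions is classical~\cite{EL75,Dob96,SS05}. The proofs below invoke none of these results.

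\section{Preliminaries}

\subsection{CSP formulas}
A CSP formula $\Phi=(V,\Q,C)$ has a finite set $V$ of variables, a finite domain $Q_v$ for each $v\in V$, and a finite set $C$ of constraints. For $S\subseteq V$, write $\Q_S\defeq\prod_{v\in S}Q_v$. A constraint $c$ is a map $\Q_{\vbl(c)}\to\{\True,\False\}$, where $\vbl(c)\subseteq V$. We say that $c$ \emph{meets} $S$ if $\vbl(c)\cap S\ne\emptyset$. For integers $k,\Delta\ge1$, we call $\Phi$ a \emph{$(k,\Delta)$-CSP formula} if every constraint has $k$ variables and every variable lies in at most $\Delta$ constraints.

The \emph{neighborhood} of $S\subseteq V$ is
\[
S^+\defeq S\cup\bigcup_{c\in C:\ c\text{ meets }S}\vbl(c).
\]
It is always taken with respect to the full set $C$, even when we work with a subset of the constraints. Clearly $(S\cup T)^+=S^+\cup T^+$. For $c\in C$, at most $k\Delta$ constraints meet $\vbl(c)$, and $c$ is one of them. Hence
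\begin{equation}\label{eq:neighborhood}
|\vbl(c)^+|\le k^2\Delta,\qquad\text{and at most $k^2\Delta^2$ constraints meet }\vbl(c)^+ .
\end{equation}

\subsection{Complex product measures and pinnings}
A \emph{complex product measure} $\nu$ is given by functions $\nu_v:Q_v\to\mathbb C$ with $\sum_{a\in Q_v}\nu_v(a)=1$ for each $v\in V$. For $\sigma\in\Q_S$, put $\nu(\sigma)\defeq\prod_{v\in S}\nu_v(\sigma_v)$.

A \emph{pinning} on $S\subseteq V$ is any $\tau\in\Q_S$; it may violate constraints or have weight zero. For $F\subseteq C$, the \emph{pinned partition function} is
\[
Z_F^\tau\defeq\sum_{\sigma\in\Q_{V\setminus S}}\nu(\sigma)\,\mathbb I[\tau\cup\sigma\text{ satisfies every constraint in }F].
\]
The weight of $\tau$ itself is not included. When $S=\emptyset$ we write $Z_F$. Note that $Z_\emptyset=1$.

\section{Zero-freeness for CSP formulas}\label{sec:csp}

In this section, we fix a $(k,\Delta)$-CSP formula $\Phi=(V,\Q,C)$ and a complex product measure $\nu$, and we show that $Z_C\ne0$ under the following condition.

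\begin{condition}\label{cond:main}
There are real numbers $M\ge1$ and $p\ge0$ such that
\[
\forall v\in V:\ \sum_{a\in Q_v}|\nu_v(a)|\le M,\qquad
\forall c\in C:\ \sum_{\rho\in c^{-1}(\False)}|\nu(\rho)|\le p,
\]
and $9k^2\Delta^2\cdot p\cdot M^{k^2\Delta}\le1$.
\end{condition}

Set
\[
L\defeq k^2\Delta^2,\qquad x\defeq\frac1{2L+1},\qquad K\defeq\frac{1+x}{1-x}=1+\frac1L .
\]
For $F\subseteq C$ and $S\subseteq V$, define the \emph{cost} of pinning $S$ by
\[
W(F,S)\defeq M^{|S^+|}\cdot K^{|\{c\in F\,:\,c\text{ meets }S^+\}|}.
\]
By~\eqref{eq:neighborhood}, adding the variables of a constraint $c\in C$ to $S$ multiplies the cost by at most $M^{k^2\Delta}K^L$. Condition~\ref{cond:main} gives $pM^{k^2\Delta}K^L\le\frac{\e}{9L}\le\frac1{3L}\le x$, and so
\begin{equation}\label{eq:cost}
p\cdot W(F,S\cup\vbl(c))\le x\cdot W(F,S).
\end{equation}

\begin{definition}[Induction hypothesis]
A set $F\subseteq C$ is \emph{good} if
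\begin{enumerate}
\item[(a)] $|Z_F|\ge(1-x)\,|Z_{F\setminus\{c\}}|$ for every $c\in F$;
\item[(b)] $|Z_F^\tau|\le W(F,S)\,|Z_F|$ for every $S\subseteq V$ and every $\tau\in\Q_S$.
\end{enumerate}
\end{definition}

\begin{lemma}[Induction step]\label{lem:step}
Assume Condition~\ref{cond:main}, and let $F\subseteq C$. If every proper subset of $F$ is good, then $F$ is good.
\end{lemma}

We first deduce zero-freeness from the lemma.

\begin{theorem}[Zero-freeness]\label{thm:csp}
Under Condition~\ref{cond:main}, we have $|Z_C|\ge(1-x)^{|C|}>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step} and induction on $|F|$, every $F\subseteq C$ is good. (For $F=\emptyset$ the hypothesis of the lemma is vacuous.) Starting from $Z_\emptyset=1$, add the constraints one at a time and apply (a).
\end{proof}

\subsection{Proof of the induction step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We begin with the effect of deleting a constraint that has no pinned variable. Let $\tau\in\Q_S$, let $c\in F$ be a constraint that does not meet $S$, and write $F'=F\setminus\{c\}$. An assignment that satisfies $F'$ either satisfies $F$ or restricts on $\vbl(c)$ to some $\rho\in c^{-1}(\False)$. Thus
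\[
Z_{F'}^\tau-Z_F^\tau=\sum_{\rho\in c^{-1}(\False)}\nu(\rho)\,Z_{F'}^{\tau\cup\rho}.
\]
Applying (b) for $F'$ to each term, and then~\eqref{eq:cost}, we get
\begin{equation}\label{eq:delete}
|Z_{F'}^\tau-Z_F^\tau|\le p\,W(F',S\cup\vbl(c))\,|Z_{F'}|\le x\,W(F',S)\,|Z_{F'}|.
\end{equation}

For (a), take $S=\emptyset$ in~\eqref{eq:delete}. Any $c\in F$ is then allowed, and $W(F',\emptyset)=1$. So $|Z_{F'}-Z_F|\le x|Z_{F'}|$, which proves (a) for $F$.

For (b), fix $S\subseteq V$ and $\tau\in\Q_S$. There are two cases.

\medskip\noindent\textbf{Case 1: some $c\in F$ meets $S^+$ but not $S$.}
Let $F'=F\setminus\{c\}$, so that $W(F,S)=K\cdot W(F',S)$. We use~\eqref{eq:delete} together with (b) for $F'$, and then (a) for $F$:
\[
|Z_F^\tau|\le(1+x)\,W(F',S)\,|Z_{F'}|\le\frac{1+x}{1-x}\,W(F',S)\,|Z_F|=W(F,S)\,|Z_F|.
\]

\medskip\noindent\textbf{Case 2: every $c\in F$ that meets $S^+$ also meets $S$.}
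Let $A$ be the set of constraints in $F$ that meet $S^+$, and let $R=F\setminus A$. The constraints in $A$ meet $S$, so all their variables lie in $S^+$. The constraints in $R$ have no variable in $S^+$. Therefore
\[
Z_F^\tau=\Bigg(\sum_{\sigma\in\Q_{S^+\setminus S}}\nu(\sigma)\,\mathbb I[\tau\cup\sigma\text{ satisfies }A]\Bigg)
\Bigg(\sum_{\sigma\in\Q_{V\setminus S^+}}\nu(\sigma)\,\mathbb I[\sigma\text{ satisfies }R]\Bigg).
\]
The first factor has modulus at most $M^{|S^+|}$. The second equals $Z_R$, because each $\nu_v$ with $v\in S^+$ sums to $1$. We know (a) for $F$ and all its subsets, so adding the constraints of $A$ to $R$ one at a time gives $|Z_R|\le(1-x)^{-|A|}|Z_F|\le K^{|A|}|Z_F|$. Hence
\[
|Z_F^\tau|\le M^{|S^+|}K^{|A|}\,|Z_F|=W(F,S)\,|Z_F|.\qedhere
\]
\end{proof}

\section{Applications}

It remains to check Condition~\ref{cond:main} for the two models. In both, we put
\[
\gamma\defeq\frac1{6k^2\Delta},\qquad M\defeq\frac{1+\gamma}{1-\gamma}.
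\]
Since $\gamma\le\frac13$, we have $M\le1+3\gamma$, and so
\begin{equation}\label{eq:M}
M^{k}\cdot M^{k^2\Delta}\le\exp(3\gamma\cdot2k^2\Delta)=\e .
\end{equation}

\subsection{Hypergraph \texorpdfstring{$q$}{q}-coloring}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Take $Q_v=[q]$, and for each hyperedge take one constraint, violated by its $q$ monochromatic colorings. This is a $(k,\Delta)$-CSP formula. Write $r=q-1\ge1$. Since $|\lambda-\lambda_c|\le\gamma\le\gamma(r+\lambda_c)$, we have
\[
|r+\lambda|\ge(1-\gamma)(r+\lambda_c)>0,\qquad r+|\lambda|\le(1+\gamma)(r+\lambda_c).
\]
Define $\nu_v(1)=\frac{\lambda}{r+\lambda}$, and $\nu_v(a)=\frac1{r+\lambda}$ for $a\ne1$. Then $Z^{\mathrm{co}}_H(\lambda)=(r+\lambda)^{|V|}Z_C$ and
\[
\sum_{a\in[q]}|\nu_v(a)|=\frac{r+|\lambda|}{|r+\lambda|}\le M .
\]
As $|\lambda|\le1+\gamma$, every constraint $c$ satisfies
\[
\sum_{\rho\in c^{-1}(\False)}|\nu(\rho)|=\frac{r+|\lambda|^k}{|r+\lambda|^k}\le\frac{2r(1+\gamma)^k}{r^k(1-\gamma)^k}=\frac{2M^k}{r^{k-1}}.
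\]
Let $p$ be this last quantity. By~\eqref{eq:M} and $18\e<50$,
\[
9k^2\Delta^2\cdot p\cdot M^{k^2\Delta}\le\frac{18\e\,k^2\Delta^2}{(q-1)^{k-1}}\le1 .
\]
So Condition~\ref{cond:main} holds, and Theorem~\ref{thm:csp} gives $Z_C\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LY}]
Since $\Delta\ge1$ and $\frac5{k-10}\ge\frac2{k-1}$, we have $q-1\ge699\Delta^{\frac2{k-1}}$. Hence $(q-1)^{k-1}\ge699^{k-1}\Delta^2\ge50k^2\Delta^2$. Also $\frac1{16\Delta^2k^5}\le\frac1{6k^2\Delta}$, so Theorem~\ref{thm:coloring} applies.
\end{proof}

\subsection{CNF formulas}

\begin{proof}[Proof of Theorem~\ref{thm:cnf}]
Define $\nu_v(0)=\frac1{1+\lambda}$ and $\nu_v(1)=\frac\lambda{1+\lambda}$, so that $Z^{\mathrm{CNF}}_\Phi(\lambda)=(1+\lambda)^{|V|}Z_C$. Both weights have modulus at most $\frac{1+\gamma}{2-\gamma}\le\frac M2$. Each clause has one violating assignment, so we may take $p=2^{-k}M^k$. By~\eqref{eq:M} and $9\e<25$,
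\[
9k^2\Delta^2\cdot p\cdot M^{k^2\Delta}\le\frac{9\e\,k^2\Delta^2}{2^k}\le1 .
\]
So Condition~\ref{cond:main} holds, and Theorem~\ref{thm:csp} gives $Z_C\ne0$.
\end{proof}

\end{document}
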